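\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\dotz}{{\cdot}0}
\newcommand{\dotinf}{{\cdot}\infty}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\angs}[1]{\langle #1\rangle}

\begin{document}

\title{Elements of finite order in the affine Conway group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada proved that the group of affine isometries of the Leech lattice has nine conjugacy classes of involutions. We remove the restriction on the order: the group has exactly $374$ conjugacy classes of elements of finite order. We determine how many of them lie over each of the $167$ conjugacy classes of the orthogonal group of the Leech lattice. The proof rests on the Dynkin diagram formed by the lattice points nearest to the fixed locus of an isometry.
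\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Lambda$ be the Leech lattice, $\dotz$ its orthogonal group, and $\dotinf=\Lambda\rtimes\dotz$ the \emph{affine Conway group}. Shimada~\cite[Theorem 1.1]{Shi} showed that the involutions of $\dotinf$ form nine conjugacy classes. In this paper, we treat all finite orders.

\begin{theorem}\label{thm:main1}
The group $\dotinf$ has exactly $374$ conjugacy classes of elements of finite order.
\end{theorem}

For example, for $p=2,3,5,7,11,13,23$, the numbers of classes of order $p$ are $9,7,6,6,1,8,2$.

For $g\in\dotz$, let $n(g)$ be the number of conjugacy classes of elements of finite order in $\dotinf$ whose linear part is conjugate to $g$. We put $H(g):=H^1(\angs{g},\Lambda)$. The \emph{Frame shape} of $g$ is the symbol $\prod k^{a_k}$ defined by $\det(t-g)=\prod(t^k-1)^{a_k}$. Theorem~\ref{thm:main1} follows from a more precise statement.

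\begin{theorem}\label{thm:main2}
For the $70$ conjugacy classes of $\dotz$ in Table~\ref{table:main}, the number $n(g)$ is as given there. For the other $97$ classes, we have $n(g)=1$.
\end{theorem}

A name such as $\pm 6A$ denotes a class over the class $6A$ of $\Co_1=\dotz/\{\pm1\}$ in~\cite{ATLAS}. Classes of odd order carry the plus sign, and the other signs are fixed by the table.

\begin{table}
{\footnotesize
\[
\setlength{\arraycolsep}{3.5pt}
\renewcommand{\arraystretch}{1.12}
\begin{array}{rllr|rllr}
g&\text{Frame shape}&|H(g)|&n(g)&g&\text{Frame shape}&|H(g)|&n(g)\\ \hline
-1A&2^{24}/1^{24}&2^{24}&4& 10C&4^2 20^2/2^2 10^2&2^4&2\\
-2A&2^{16}/1^8&2^8&3& -10E&2^1 10^3/1^3 5^1&2^4 5^2&7\\
2B&4^{12}/2^{12}&2^{12}&2& -11A&2^2 22^2/1^2 11^2&2^4&5\\
3A&3^{12}/1^{12}&3^{12}&3& 12A&2^4 3^4 12^4/1^4 4^4 6^4&3^4&2\\
-3B&2^6 6^6/1^6 3^6&2^{12}&4& 12B&2^2 12^4/4^4 6^2&3^2&2\\
3C&3^9/1^3&3^4&2& 12C&6^2 12^2/2^2 4^2&3^4&3\\
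-3C&1^3 6^9/2^3 3^9&2^6&3& 12D&2^1 3^3 12^3/1^1 4^1 6^3&3^2&2\\
-3D&6^8/3^8&2^8&3& -12D&1^1 12^3/3^3 4^1&2^4&3\\
-4A&4^8/1^8&2^{16}&6& 12E&4^2 12^2/1^2 3^2&2^8&7\\
4B&4^8/2^4&2^6&4& 12G&4^2 12^2/2^1 6^1&2^2&2\\
-4C&2^6 4^4/1^4&2^4&2& 12H&2^3 6^1 12^2/1^1 3^1 4^2&2^2&2\\
4E&8^6/4^6&2^6&2& -12K&2^2 3^1 12^3/1^3 4^1 6^2&2^4 3^2&7\\
5A&5^6/1^6&5^6&3& 12L&24^2/12^2&2^2&2\\
-5B&2^4 10^4/1^4 5^4&2^8&4& 13A&13^2/1^2&13^2&8\\
5C&5^5/1^1&5^2&2& -14B&2^2 14^2/1^1 7^1&2^2&4\\
-5C&1^1 10^5/2^1 5^5&2^4&3& 15B&3^2 15^2/1^2 5^2&3^4&3\\
6A&3^4 6^4/1^4 2^4&3^8&3& 15C&15^2/3^2&5^2&2\\
-6A&1^4 6^8/2^8 3^4&3^4&2& -15D&2^1 6^1 10^1 30^1/1^1 3^1 5^1 15^1&2^4&5\\
-6D&2^1 6^5/1^5 3^1&2^6 3^4&6& -15E&2^2 3^1 5^1 30^2/1^2 6^1 10^1 15^2&2^2&4\\
-6E&2^4 6^4/1^2 3^2&2^4&3& -16B&2^1 16^2/1^2 8^1&2^6&12\\
6F&3^3 6^3/1^1 2^1&3^2&2& 18A&9^1 18^1/1^1 2^1&3^4&5\\
-6F&1^1 6^6/2^2 3^3&2^2 3^2&4& -18A&1^1 18^2/2^2 9^1&3^2&3\\
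6H&12^4/6^4&2^4&2& -18B&2^1 3^1 18^2/1^2 6^1 9^1&2^2 3^2&8\\
7A&7^4/1^4&7^4&5& 20A&2^2 5^2 20^2/1^2 4^2 10^2&5^2&3\\
-7B&2^3 14^3/1^3 7^3&2^6&5& 21B&7^1 21^1/1^1 3^1&7^2&9\\
8A&8^4/2^4&2^8&3& -21C&6^1 42^1/3^1 21^1&2^2&4\\
-8C&2^2 8^4/1^4 4^2&2^{10}&6& -23A&2^1 46^1/1^1 23^1&2^2&4\\
8D&8^4/4^2&2^4&5& -23B&2^1 46^1/1^1 23^1&2^2&4\\
-8E&2^3 4^1 8^2/1^2&2^2&2& 24B&2^1 3^2 4^1 24^2/1^2 6^1 8^2 12^1&3^2&2\\
9A&9^3/1^3&3^6&9& 24C&8^1 24^1/2^1 6^1&2^4&4\\
9B&9^3/3^1&3^2&3& 24D&12^1 24^1/4^1 8^1&3^2&3\\
-9B&3^1 18^3/6^1 9^3&2^2&2& -28A&4^1 28^1/1^1 7^1&2^4&10\\
-9C&2^3 3^2 18^3/1^3 6^2 9^3&2^4&3& -30E&2^1 30^1/3^1 5^1&2^2&4\\
10A&5^2 10^2/1^2 2^2&5^4&3& 33A&3^1 33^1/1^1 11^1&3^2&5\\
-10A&1^2 10^4/2^4 5^2&5^2&2& -36A&2^1 9^1 36^1/1^1 4^1 18^1&3^2&5
\end{array}
\]}
\caption{The classes of $\dotz$ with $H(g)\neq0$}\label{table:main}
\end{table}

Let $L$ be the even unimodular lattice of signature $(1,25)$, and let $\mathrm{O}^+(L)$ be the group of isometries preserving a positive cone. Conway~\cite[Chapter 27]{CS} proved that $\mathrm{O}^+(L)=W(L)\rtimes\dotinf$, where $\dotinf$ is the stabilizer of a chamber of the Weyl group $W(L)$.

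\begin{corollary}\label{cor:L}
The group $\mathrm{O}^+(L)$ has exactly $374$ conjugacy classes of elements of finite order whose coinvariant lattice contains no $(-2)$-vector.
\end{corollary}

\subsection{Earlier work}
The rows $-1A$ and $-2A$ of Table~\ref{table:main} are due to Shimada~\cite{Shi}, and we use them. Marquand and Muller~\cite{MM} studied finite subgroups of $\dotinf$ in order to classify symplectic birational actions on manifolds of type OG10. They found by computer the coinvariant lattices needed for that purpose, which have rank at most $21$; see also Zheng~\cite{Zheng}. For $55$ of the classes in Table~\ref{table:main}, the coinvariant lattice has rank $24$.

The reduction of the problem to the action of a centralizer on $H(g)$ is taken from~\cite[Lemma 4.13]{MM} and~\cite[Section 3.1]{Shi}. The alternating form on $H(g)$ is well known, and Reeder~\cite{Ree} used it for Weyl groups. Dynkin diagrams of nearest lattice points go back to Conway, Parker and Sloane~\cite[Chapter 23]{CS} and Borcherds~\cite{Bor}. M\"oller and Scheithauer~\cite{MS} used similar diagrams for automorphisms of the Leech lattice vertex algebra. What is new here is the determination of the orbits for all $g$. We rely on published tables, but on no further machine computation.

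\subsection{Plan of the paper}
In Section~\ref{sec:prelim}, we reduce the problem to elements of prime power order and collect the data that we quote. In Section~\ref{sec:near}, we attach diagrams to the elements of $H(g)$. Section~\ref{sec:two} treats the prime $2$, and Section~\ref{sec:odd} the odd primes. The main results are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
We use the notation of~\cite{ATLAS} for finite groups. We put $V:=\Lambda\otimes\RR$ and $T:=V/\Lambda$, and write $x^2$ for $\angs{x,x}$. A superscript $g$ denotes the fixed part under $g$, and $C(g)$ is the centralizer of $g$ in $\dotz$. We call $g$ \emph{elliptic} if $V^g=0$.

\subsection{The group $H(g)$}
We identify $H(g)$ with the group of connected components of $T^g$, so that $H(g)=T^g$ if $g$ is elliptic. An element of finite order with linear part $g$ has the form $\gamma(\lambda)=g(\lambda-y)+y$ with $(1-g)y\in\Lambda$. Two such elements are conjugate by a translation if and only if the points $y$ lie in the same component of $T^g$. Hence
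\[
n(g)=|H(g)/C(g)|.
\]
The stabilizer of $x\in H(g)$ in $C(g)$ is denoted by $\Sigma_x$.

\begin{lemma}\label{lem:H}
Let $g$ have Frame shape $\prod k^{a_k}$.
\begin{enumerate}
\item We have $|H(g)|\cdot\det\Lambda^g=\prod k^{a_k}$.
\item The group $H(g)$ has a non-degenerate $C(g)$-invariant alternating form. In particular, it has the form $A\oplus A$.
\item If $g$ is elliptic, $h\in C(g)$ and $H(h)=0$, then $|H(g)^h|=\det(1-g\,|\,V^h)$.
\item If $g$ is elliptic and $H(-g)=0$, then the $2$-torsion subgroup $H(g)[2]$ is $\frac12\Lambda^{-g}/\Lambda^{-g}$, and it is the kernel of $H(g)\to H(g^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_g$ be the orthogonal complement of $\Lambda^g$. Since $\Lambda$ is unimodular, we have $H(g)=(1-g)^{-1}\Lambda_g/\Lambda_g^\vee$ and $\det\Lambda_g=\det\Lambda^g$. This gives (1). It also shows that $\angs{x,(1-g)y}\bmod\ZZ$ is well defined and non-degenerate. This form is alternating because $2\angs{x,(1-g)x}=((1-g)x)^2$ is even. In (3), we count the fixed points of $g$ on the connected torus $T^h$. In (4), we have $H(g)[2]=T^{-g}[2]$, and $T^{-g}$ is the identity component of $T^{g^2}$.
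\end{proof}

Let $p$ be a prime. We write $g=uv=vu$, where the \emph{$p$-part} $u$ has $p$-power order and $v$ has order prime to $p$. Restriction identifies the $p$-primary part $H(g)_p$ with $H(u)^v$. Let $n_p(g)$ be the number of $C(g)$-orbits in $H(g)_p$. We say that a conjugacy class $[v']$ of $p'$-elements of a subgroup of $C(u)$ \emph{contributes} to the class of $uv'$.

\begin{lemma}\label{lem:count}
Let $x$ run through representatives of the non-zero $C(u)$-orbits in $H(u)$. Then $n_p(g)-1$ is the total number of $p'$-classes of the groups $\Sigma_x$ that contribute to the class of $g$.
\end{lemma}

\begin{proof}
The element $uv'$ is conjugate to $g$ if and only if $v'$ is conjugate to $v$ in $C(u)$. Count in two ways the $C(u)$-orbits of pairs $(x,v')$ with such a $v'$ and $0\ne x\in H(u)^{v'}$.
\end{proof}

Factoring out a normal $p$-subgroup does not change the $p'$-classes of a group. Note also that only classes with $H(g)_p\ne0$ can receive a contribution.

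\subsection{Data on $\dotz$}\label{subsec:data}
The group $\dotz$ has $167$ conjugacy classes. Their Frame shapes are listed in~\cite{Kon}, and their fixed lattices in~\cite{HL}. By Lemma~\ref{lem:H}(1), these lists show that $H(g)\ne0$ exactly for the classes in Table~\ref{table:main}, with the orders given there. The $p$-part of a class is read off from its Frame shape. The fixed lattice is $E_8(2)$ for $4A$, $D_4(2)$ for $4B$ and $8C$, $[4]\oplus[4]$ for $8D$ and $16B$, and $E_6^\vee(3)$ for $3C$.

From~\cite{ATLAS}, we take the centralizers
\begin{gather*}
C(3A)=6.\mathrm{Suz},\qquad C(3C)=2\times3^{1+4}{:}\Symp_4(3),\qquad C(5A)=5\times2.J_2,\\
C(5C)=2\times5^{1+2}{:}\SL_2(5),\qquad C(7A)=7\times2.\mathfrak{A}_7,\qquad C(13A)=13\times\SL_2(3),
\end{gather*}
where $\mathfrak{A}_m$ is the alternating group, and the following orders.
\[
\begin{array}{c|cccccc}
g&-4A&4B&-4C&8A&-8C&8D\\ \hline
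|C(g)|&743178240&2^{17}\cdot9&2^{15}\cdot45&92160&12288&2048
\end{array}
\]
\[
\begin{array}{c|ccccccc}
g&9A&9B&-12K&-16B&\pm18A&-18B&-36A\\ \hline
|C(g)|&3888&972&576&128&432&108&72
\end{array}
\]
The facts on classes, characters and maximal subgroups of other simple groups that are stated below are also from~\cite{ATLAS}.

\section{Nearest lattice points}\label{sec:near}
In Section~\ref{subsec:types}, we show that only three families of diagrams occur. In Sections~\ref{subsec:frames} and~\ref{subsec:small}, we study their stabilizers.

\subsection{Types}\label{subsec:types}
We put $c(\lambda,\mu):=2-\frac12(\lambda-\mu)^2$. A subset of $\Lambda$ becomes a diagram when distinct points $\lambda,\mu$ are joined by $-c(\lambda,\mu)$ edges.

We recall some facts from~\cite[Chapters 16, 23--26]{CS} and~\cite{Bor}. The covering radius of $\Lambda$ is $\sqrt2$. The orbits of deep holes correspond to the Niemeier lattices with roots, and the vertices of a deep hole form the corresponding extended Dynkin diagram. A hole with diagram $\tA_{h-1}^m$ has order $h$ in $T$. Its stabilizer is $\GGG\rtimes\mathrm{Aut}(\GGG)$. Here the glue code $\GGG\subset(\ZZ/h)^m$ has order $h^{m/2}$ and rotates the components, and $\mathrm{Aut}(\GGG)$ consists of signed permutations.

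A word of $\GGG$ whose entries are all units is called a \emph{unit word}. Its centralizer is $\GGG\rtimes S$, where $S$ is its stabilizer in $\mathrm{Aut}(\GGG)$. We need three codes.
\begin{itemize}
\item For $h=4$, the code reduces modulo $2$ to the extended Hamming code. It has $16$ unit words, and $\mathrm{Aut}(\GGG)=2.\mathrm{AGL}_3(2)$.
\item For $h=5$, it is a $[6,3,4]$ code with $40$ unit words, and $|\mathrm{Aut}(\GGG)|=240$.
\item For $h=9$, it is generated by the permutations of $(1,1,4)$, and $\mathrm{Aut}(\GGG)=2\times S_3$.
\end{itemize}

Let $\gamma\in\dotinf$ have finite order, linear part $g$, and fixed space $F\subset V$. A \emph{nearest orbit} is a $\angs{\gamma}$-orbit in $\Lambda$ at minimal distance from $F$.

\begin{lemma}\label{lem:type}
Let $O$ be a nearest orbit, $y$ its centroid, and $R$ its squared distance from $F$. One of the following holds.
\begin{enumerate}
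\item The diagram of $O$ is $A_1^k$ with $R=2-2/k$, or $A_2^k$ with $R=2-1/(2k)$. The set $O$ is affinely independent and consists of all lattice points nearest to $y$. The stabilizer of $y\bmod\Lambda$ in $C(g)$ is $\angs{g}K$, where $K$, acting with centre $y$, fixes $O$ pointwise.
\item We have $R=2$ and $F=\{y\}$, and $y$ is a deep hole with diagram $\tA_{h-1}^m$. If $\gamma$ permutes the components in cycles of lengths $l_j$, then $g$ has Frame shape $\prod_j(hl_j)^1/l_j^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R\le2$. If $\lambda$ and $\mu$ are at squared distance $R$ from $y$, then $c(\lambda,\mu)=\angs{\lambda-y,\mu-y}+2-R$. Hence every such $\lambda\in\Lambda$ satisfies
\[
\sum_{\mu\in O}c(\lambda,\mu)=|O|\,(2-R).
\]
The left side is at most $0$ if $\lambda\notin O$. It is $2-d$ if $\lambda\in O$, where $d$ is the valency of $O$.

Suppose that $R<2$. Then $\lambda\in O$ and $d\le1$, which gives the diagrams and the values of $R$. Affine independence holds because $c$ is positive definite on $O$. The stabilizer of $y$ acts on $O$ through the centralizer of an $|O|$-cycle, and this centralizer is generated by the cycle.

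Suppose that $R=2$. Then every point of $F$ is a deep hole, so $F=\{y\}$. Each orbit of vertices has valency $2$ and is joined to no other vertex. Thus the components are cycles, and the $hl_j$ vertices in a cycle of components form one orbit. The vectors $\lambda-y$ satisfy one linear relation for each component, which gives the Frame shape.
\end{proof}

The \emph{type} of a point of $T$ is the diagram of the lattice points nearest to it. In case (1), the order of $y$ in $T$ divides $|O|$. In case (2), the elements of Frame shape $h^m/1^m$ are exactly the unit words.

\subsection{Frames}\label{subsec:frames}
We use the coordinates of~\cite[Chapter 10]{CS}, with basis $e_1,\dots,e_{24}$, form $\frac18\sum x_iy_i$, and Golay code $\CCC$. The coordinates of a vector of $\Lambda$ all have the same parity. If they are even, those congruent to $2$ modulo $4$ form a codeword.

The non-zero points of $T[2]$ form three $\dotz$-orbits, of types $A_1^2$, $A_2$ and $\tA_1^{24}$. Their stabilizers are $2\times\Co_2$, $2\times\Co_3$ and $N:=2^{12}{:}M_{24}$. We call the points of the last type \emph{frames}. There are $8292375$ of them, and $N$ fixes $f:=4e_1\bmod\Lambda$. We write an element of $N$ as $\vep_d\pi$, where $\vep_d$ changes the signs on $d\in\CCC$ and $\pi\in M_{24}$. A cycle of $\pi$ is \emph{negative} if it meets $d$ in an odd number of points.

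\begin{lemma}\label{lem:frame}
Let $u$ be elliptic of $2$-power order. Then $u$ is conjugate to an element $\vep_d\pi$ all of whose cycles are negative, with $\pi$ as follows.
\[
\begin{array}{c|ccccccc}
u&-1A&2B&-4A&4E&8A&-8C&-16B\\ \hline
\pi&1^{24}&2^{12}&1^82^8&4^6&2^44^4&1^42^24^4&1^22^14^18^2
\end{array}
\]
The frames in $H(u)$ form one orbit, with stabilizer $\CCC^\pi.C_{M_{24}}(\pi)$. If $\pi$ has $r$ cycles, then $|\CCC^\pi|=2^{r/2}$, and each word of $\CCC^\pi$ is a union of an even number of cycles.
\end{lemma}

\begin{proof}
The number of frames is odd, so $u$ fixes one. In any fixed frame all cycles are negative, so the Frame shape of $u$ determines the class of $\pi$. The non-trivial $\pi$ in the list fix $15,71,3,7,7,1$ octads and $32,112,0,0,16,4$ dodecads, respectively. Hence $|\CCC^\pi|=2^{r/2}$.

Consider the map $\CCC/(1+\pi)\CCC\to\FF_2^r$ given by the parities on the cycles. Since $\CCC$ is self-dual, its image is the annihilator of $\CCC^\pi$. Source and image both have order $2^{r/2}$, so the map is injective. Therefore all lifts of $\pi$ with only negative cycles are conjugate under $2^{12}$. This gives the orbit and the stabilizer. The last assertion holds because codewords meet $d$ evenly.
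\end{proof}

\subsection{Small diagrams}\label{subsec:small}
If $\{0,\lambda_1,\lambda_2,\lambda_3\}$ has diagram $A_1^4$, then the three vectors $\lambda_i+\lambda_j-\lambda_k$ have norm $8$ and are congruent modulo $2\Lambda$. Hence the diagram determines a frame, and it is equivalent to
\[
\Delta:=\{0,\ 4(e_1+e_2),\ 4(e_1+e_3),\ 4(e_2+e_3)\},
\]
whose centroid is $2(e_1+e_2+e_3)$. The other $21$ coordinates form a projective plane over $\FF_4$. The lattice points at squared distance $4$ from all of $\Delta$ have the form $(2,2,2,w)$, where $w$ has entries $\pm2$ on a line and $0$ elsewhere. Two of them are not joined in exactly two cases: they have the same line and differ in two signs, or they have different lines and agree at the common point.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item The pointwise stabilizer in $\dotinf$ of a diagram $A_1^8$ has order prime to $3$.
\item The pointwise stabilizer of a diagram $A_2^2$ is $U_4(3)$. That of a diagram $A_2^4$ has order not divisible by $4$.
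\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the diagram contains $\Delta$, whose pointwise stabilizer is $2^9{:}L_3(4)$. An element of order $3$ is conjugate to a permutation whose fixed points and lines in the plane are the vertices and sides of a triangle. Two of the four remaining points of the diagram then belong to the same side, and they differ at both vertices of that side. A third point is joined to one of these two, whichever side it belongs to. This is a contradiction.

(2) By~\cite[Section 2]{KK}, the pointwise stabilizer of $A_2^2$ is $U_4(3)\cong\mathrm{P}\Omega_6^-(3)$. It acts transitively, with stabilizer $3^4{:}\mathfrak{A}_6$, on the $112$ points not joined to $A_2^2$, and each of these is joined to $30$ others. They are therefore the singular points of the quadratic space $\FF_3^6$, joined when orthogonal.

Let $K$ be a $2$-group fixing $A_2^4$ pointwise. It fixes singular points $\angs{l_1},\angs{l_2},\angs{l_3}$, where $l_1\perp l_2$ and $l_3$ is orthogonal to neither. So $K$ lifts to a subgroup of $\Omega_6^-(3)$ fixing the vectors $l_i$. Its fixed space $U$ is non-degenerate and contains a totally singular plane. Hence $\dim U\ge4$, and $|K|\le|\Omega(U^\perp)|\le2$.
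\end{proof}

\section{The prime $2$}\label{sec:two}
In this section, we compute $n_2(g)$ whenever $H(g)_2\neq0$. In each subsection, $u$ belongs to the class in the heading, and $H:=H(u)$, $C:=C(u)$. We write $n$ for $n_2$ when $H(g)$ is a $2$-group.

\subsection{Class $-1A$}
By Lemma~\ref{lem:count}, for $v$ of odd order, $n(-v)-1$ is the number of classes of $\Co_2$, $\Co_3$ and $M_{24}$ lying in the class of $v$.
{\small
\[
\setlength{\arraycolsep}{2.6pt}
\begin{array}{c|ccccccccccccccc}
v&1A&3B&3C&3D&5B&5C&7B&9B&9C&11A&15D&15E&21C&23A&23B\\ \hline
\Co_2&1&1&1&0&1&1&1&0&1&1&1&2&0&1&1\\
\Co_3&1&1&1&1&1&1&1&1&1&2&1&1&1&1&1\\
M_{24}&1&1&0&1&1&0&2&0&0&1&2&0&2&1&1\\ \hline
n(-v)&4&4&3&3&4&3&5&2&3&5&5&4&4&4&4
\end{array}
\]}

\subsection{Class $-2A$}\label{subsec:2A}
By~\cite[Sections 3.3 and 3.5]{Shi}, the group $C$ acts on $H\cong\FF_2^8$ through $\Omega_8^+(2)$, with a $2$-group as kernel. The non-zero orbits have sizes $120$ and $135$. Modulo normal $2$-subgroups, the stabilizers are $\Symp_6(2)$ and $\Omega_6^+(2)\cong\mathfrak{A}_8$. Both act on $H$ with composition factors of dimensions $1,6,1$. The order of $v$ and $\dim H^v$ determine the class of $uv$ in Table~\ref{table:main}, and the numbers of classes are as follows.
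\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
uv&-2A&-6D&-6E&-6F&-10E&-14B&-18B&-30E\\ \hline
\text{order of }v&1&3&3&3&5&7&9&15\\
\dim H^v&8&6&4&2&4&2&2&2\\ \hline
\Symp_6(2)&1&1&1&1&1&1&1&1\\
\mathfrak{A}_8&1&1&1&0&1&2&0&2\\ \hline
n_2(uv)&3&3&3&2&3&4&2&4
\end{array}
\]

\subsection{Classes $2B$, $4E$ and $8A$}\label{subsec:8A}
Here $u$ has no eigenvalue $\pm1$. An affinely independent orbit of even size gives the eigenvalue $-1$. So every non-zero $x\in H$ has type $\tA_1^{24}$ or $\tA_3^8$, and the Frame shape allows the latter only for $8A$. The frames form one orbit by Lemma~\ref{lem:frame}. Their contributions correspond to the classes of $M_{24}$ with $2$-part $\pi$:
\[
2^{12},\ 6^4,\ 2^210^2;\qquad 4^6,\ 12^2;\qquad 2^44^4,\ 2^14^16^112^1.
\]
Hence $n(g)=2$ for $2B$, $6H$, $10C$, $4E$ and $12L$. The frames also contribute once to each of $8A$ and $24C$.

Let $u\in8A$. There are $92160/(16\cdot384)=15$ frames in $H$, so $H\cong(\ZZ/4)^4$. The $240$ elements of order $4$ have type $\tA_3^8$.

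\begin{lemma}\label{lem:octa}
For $h=4$, the unit words form one orbit, and $S\cong2^3{:}7{:}3$.
\end{lemma}

\begin{proof}
After changing signs, the word is $(1,\dots,1)$, and $S$ is a permutation group of index at most $8$ in $\mathrm{AGL}_3(2)$. It has no element of cycle type $1^42^2$, since $1^{12}2^6$ is not a Frame shape of $\dotz$. So $S$ contains no Sylow $2$-subgroup of $\mathrm{AGL}_3(2)$. This leaves $2^3{:}7{:}3$ and $L_3(2)$, both of index $8$, so the $16$ unit words form one orbit.

Now let $g\in24C$. The group $H(g)$ is a non-zero direct summand of $(\ZZ/4)^4$, so $g$ fixes a hole $\tA_3^8$. It commutes with the unit word $g^6$ and permutes the components with cycle type $2^16^1$. Thus $S$ has an element of order $6$, which excludes $L_3(2)$.
\end{proof}

Let $x\in H$ have order $4$. Then $u^2$ is a unit word, so $\Sigma_x\subset\GGG\rtimes S$. The image $\sigma$ of $u$ in $S$ is a translation, with centralizer $2^3{:}3$. A glue word with exactly four odd entries has an odd number of entries $2$, since the Niemeier lattice is even. Such a word is not fixed by $\sigma$. The even words are twice the Hamming words, and $8$ of them are fixed. Hence $|\GGG^\sigma|\le16$ and $|\Sigma_x|\le384=|C|/240$. So the $240$ elements form one orbit, and $\Sigma_x/\GGG^\sigma\cong2^3{:}3$. This group has two classes of order $3$. We obtain $n(8A)=3$ and $n(24C)=4$.

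\subsection{Class $-4A$}
By Lemma~\ref{lem:H}(4), we have $H\cong(\ZZ/4)^8$, and $H[2]$ contains $120$ points of type $A_1^2$ and $135$ frames. The $65280$ elements of order $4$ have type $A_1^4$, $\tA_3^8$ or $A_2^2$. We show that each type is one orbit, with the following contributions.
\[
\begin{array}{c|ccccc|c}
g&A_1^2&\tA_1^{24}&A_1^4&\tA_3^8&A_2^2&n(g)\\ \hline
-4A&1&1&1&1&1&6\\
-12D&1&0&0&0&1&3\\
12E&1&1&1&2&1&7\\
-28A&1&2&2&2&2&10
\end{array}
\]
For each $g$ listed, $\Co_2$ has exactly one class lying in the class of $-g$. This gives the first column. The second comes from Lemma~\ref{lem:frame} and the classes $1^82^8$, $1^22^23^26^2$ and $1^12^17^114^1$ (twice) of $M_{24}$.

The elements $x$ of type $A_1^4$ with $2x=f$ are the $128$ points $\pm2(e_i+e_a+e_b)$, where $i$ is a fixed point and $(a\,b)$ is a $2$-cycle of $\pi$. The stabilizer of $i$ and $\{a,b\}$ in $M_{24}$ is $\mathrm{P\Sigma L}_3(4)$, in which $\pi$ has centralizer $2\times L_3(2)$. This has index $64$ in $C_{M_{24}}(\pi)$. So the type is one orbit of size $135\cdot128=17280$, and $\Sigma_x$ is an extension of a $2$-group by $L_3(2)$. The odd classes of $L_3(2)$ give the same cycle types as in the second column.

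By Lemma~\ref{lem:octa}, the type $\tA_3^8$ is one orbit of size $|C|/(256\cdot168)=17280$. The odd classes of $S$ have cycle types $1^8$, $1^23^2$ (twice) and $1^17^1$ (twice). Lemma~\ref{lem:type}(2) then gives the fourth column.

There remain $30720$ elements of type $A_2^2$. For each of them, $|\Sigma_x|=4|K|$ with $K\subset U_4(3)$, and $|K|\ge|C|/(4\cdot30720)=6048$. We have $3^5\nmid|C|$, and $5\nmid|K|$ by Table~\ref{table:main}. The maximal subgroups of $U_4(3)$ of order at least $6048$ have orders $29160$, $25920$, $23328$, $20160$ and $6048$. Hence $K$ is the last of these, $U_3(3)$, and the type is one orbit. Comparing sizes, we see that it consists of the halves of the points of type $A_1^2$.

The group $U_3(3)$ has two classes of order $3$ and two of order $7$. Both $H(-12D)$ and $H(12E)$ are free $\ZZ/4$-modules containing points of type $A_1^2$, so both contain points of type $A_2^2$. Thus each receives one class of order $3$.

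\subsection{Classes $-4C$ and $-8E$}
Let $u\in-4C$. The classes $1^12^110^120^1/4^15^1$ and $1^24^16^212^1/3^2$ have $2$-part $-4C$ and are not in Table~\ref{table:main}. So $C$ has elements of orders $5$ and $3$ that fix only $0$ in $H$. In particular $H\cong\FF_2^4$. The class $12H$ gives an element $v$ of order $3$ with $|H^v|=4$. The image of $C$ in $\Symp_4(2)\cong S_6$ thus contains a $5$-cycle and both kinds of elements of order $3$. So it contains $\mathfrak{A}_6$, and $n(-4C)=2$.

A Sylow $3$-subgroup of $C$ has order $9$ and is abelian. So $v$ commutes with an element of order $3$ that fixes only $0$, and $n(12H)=2$.

Likewise, the class $1^14^16^124^1/3^18^1$ gives an element of order $3$ acting non-trivially on $H(-8E)\cong\FF_2^2$. Hence $n(-8E)=2$.

\subsection{Classes $-8C$ and $4B$}\label{subsec:8C}
The following lemma is also used for $8D$.

\begin{lemma}\label{lem:parity}
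Let $g=\vep_d\pi$ with $\pi$ of cycle type $1^42^24^4$. Suppose that all cycles are negative, except for a set $P$ of $0$ or $2$ fixed points. Let $i\notin P$ be a fixed point and $(a\,b)$ a $2$-cycle. If $x\in H(g)$ and $2x$ is the class of $2(e_i+e_a+e_b)$, then the nearest orbits for $x$ have diagram $A_2^4$.
\end{lemma}

\begin{proof}
We represent $x$ by $y=e_i+e_a+e_b+\lambda/2$ with $\lambda\in\Lambda$. The coordinates of $(1-g)y\in\Lambda$ at $a$ and $b$ are $y_a+y_b$ and $y_a-y_b$, up to order and signs. They have the same parity, so $y_b\in\ZZ$. Hence $\lambda$ has even coordinates and $y$ is integral. Its odd coordinates form a set $\{i,a,b\}+D$ with $D\in\CCC$.

The $i$-th coordinate of $(1-g)y$ is even, so all of them are, and $D\in\CCC^\pi$. By Lemma~\ref{lem:frame}, $D$ consists of an even number of cycles. It contains an even number of negative cycles, since it meets $d$ evenly. So $|D\cap P|$ is even. It follows that $\sum_{j\notin P}(y_j-\mu_j)^2$ is odd for every $\mu\in\Lambda$, and thus $8R$ is odd. For an element of order $8$, Lemma~\ref{lem:type} leaves only $A_2^4$.
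\end{proof}

Let $u\in-8C$. By Lemma~\ref{lem:H}, we have $|H[2]|=16$ and $H\cong(\ZZ/8)^2\oplus(\ZZ/4)^2$. The group $H[2]$ contains $3$ frames and $12$ points of type $A_1^2$. The latter form one orbit, since $\Co_2$ has one class in $8C$. So the frames are the non-zero elements of $4H$. We put
\[
X:=\{x\mid 4x\ne0\},\qquad X':=\{x\mid 4x=0,\ 2x\notin4H\}.
\]
Then $H$ is the disjoint union of the invariant sets $X$, $2X$, $4X$, $X'$, $2X'$ and $\{0\}$, of sizes $768$, $48$, $3$, $192$, $12$ and $1$. We show that $X$ and $X'$ are orbits, so that $n(-8C)=6$. By Table~\ref{table:main}, elements of order $3$ in $C$ fix only $0$. Thus $\Sigma_x$ is a $2$-group for $x\ne0$.

\emph{The set $X$.} The $16$ halves of $f$ in $H$ are the points $\pm2(e_i+e_a+e_b)$. By Lemma~\ref{lem:parity}, every $x\in X$ has type $A_2^4$. Lemma~\ref{lem:small}(2) gives $|\Sigma_x|\le16=|C|/768$.

\emph{The set $X'$.} Let $x\in X'$, so that $2x$ has type $A_1^2$. We first exclude four types for $x$.
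\begin{itemize}
\item The type $\tA_3^8$ is ruled out by the Frame shape.
\item For $A_1^4$, the point $2x$ would be a frame.
\item For $A_2^2$, the element $u^2\in4B$ would negate a vector of norm $6$, but $\Lambda^{-u^2}\cong D_4(2)$.
\item For $A_2^4$, the point $2x$ would be half a vector of norm $30$, hence of type $A_2$.
\end{itemize}
So $x$ has type $A_1^8$. The eight nearest points form two $\gamma^2$-orbits, which we take to be $\Delta$ and $\Delta'=\{(2,2,2,w_j)\mid 1\le j\le4\}$.

Since $4x=0$, the vector $s:=\frac12\sum w_j$ lies in $\Lambda$. It has norm $4$ and even coordinates. So the four lines cover each point an even number of times, and they coincide in pairs. Then $s$ has at most five non-zero coordinates, and its shape must be $(\pm4^2,0^{22})$. Thus the $w_j$ have one common line, say $\{4,\dots,8\}$, and they agree at two of its points, say $7$ and $8$.

It follows that $\Delta'$ determines the same frame as $\Delta$. Hence $u=\vep_d\pi\in N$, where $\pi$ interchanges $\{1,2,3\}$ and $\{4,5,6\}$. Since $\gamma^2$ is a $4$-cycle on $\Delta$, the permutation $\pi^2$ is a transposition on $\{1,2,3\}$. The stabilizer $2^4{:}\mathfrak{A}_8$ of the octad $\{1,\dots,8\}$ acts evenly on it, so $\pi$ has cycle type $1^22^14^1$ there. Under $\mathfrak{A}_8\cong L_4(2)$, this is a single Jordan block.

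The group $K$ fixes $e_1,\dots,e_6$ and $s$, and hence also $e_7$ and $e_8$. Its elements therefore have the form $\vep_Dt$, where $t\in2^4$ is a translation and $D$ is an affine function on the $16$ points outside the octad. They commute with $u$. The permutation $\pi$ centralizes $2$ translations and fixes at most $4$ affine functions. Hence $|K|\le8$ and $|\Sigma_x|\le64=|C|/192$, as required.

By Lemma~\ref{lem:H}(4) and a comparison of orders, we have
\[
H(4B)\cong H/H[2]\cong(\ZZ/4)^2\oplus(\ZZ/2)^2.
\]
The orbits of $C\subset C(u^2)$ on this group have sizes $1,3,12,48$, and all its automorphisms preserve them. So $n(4B)=4$. A Sylow $3$-subgroup of $C(4B)$ is abelian and contains an element that fixes only $0$. Hence $n(12G)=2$. The class $-12K$ is treated in Section~\ref{subsec:3C}.

\subsection{Classes $-16B$ and $8D$}
Let $u=\vep_d\pi\in-16B$. By Lemma~\ref{lem:H}, we have $H\cong(\ZZ/8)^2$. The image $\overline C$ of $C$ in $\SL_2(\ZZ/8)$ has order at most $128/16=8$.

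By Lemma~\ref{lem:frame}, $\CCC^\pi$ contains a dodecad $D$ of cycle type $4^18^1$. Lemma~\ref{lem:H}(3) shows that $\vep_D$ and $-\vep_D$ have $16$ and $4$ fixed points in $H$. So $\pm1$ and $\pm\vep_D$ are four distinct elements of $\overline C$. They are scalar modulo $4$, because an involution in $\SL_2(\ZZ/8)$ equals its adjugate.

The two points of type $A_1^2$ in $H[2]$ are conjugate, since $\Co_2$ has one class in $16B$. So $\overline C$ has four further elements $B$, all non-scalar modulo $2$. As $B^2=(\operatorname{tr}B)B-1$ is scalar modulo $4$, we have $\operatorname{tr}B\equiv0\bmod4$. Then $\det(1-B)\equiv2\bmod4$, and $B$ has exactly two fixed points. Burnside's lemma gives
\[
n(-16B)=(64+4+16+4+4\cdot2)/8=12.
\]

Now let $g:=u^2\in8D$. Then $H(g)\cong H/H[2]\cong(\ZZ/4)^2$, and $B^2=-1$ on this group. Since $\Lambda^g\cong[4]\oplus[4]$, we can choose new coordinates with $\Lambda^g=\angs{4(e_1\pm e_2)}$. Then $g\in N$. By its Frame shape, $g$ is as in Lemma~\ref{lem:parity} with $P=\{1,2\}$. Let $3$ and $4$ be the other fixed points.

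The classes $x_0$ and $x_1$ of $2(e_3+e_4)$ and $2(e_3+e_a+e_b)$ are distinct and have order $2$. The class $x_0$ is $C(g)$-invariant, because it contains the halves of all minimal vectors of $\Lambda^{-g}$. The action of $B$ shows that $\{0\}$, $\{x_0\}$, $\{x_1,Bx_1\}$ and the set of the four halves of $x_0$ are orbits.

For the remaining eight elements, the nearest orbits have diagram $A_2^4$ by Lemma~\ref{lem:parity}. Let $Y\subset T$ be the set of centroids of these orbits. The projections of $\Lambda$ to a fixed space $F$ form a coset of $(\Lambda^g)^\vee$. So each of the eight components contains at least one and at most $\det\Lambda^g=16$ points of $Y$, and $|Y|\le128$. By Lemma~\ref{lem:small}(2), every orbit of the $2$-group $C(g)$ on $Y$ has size at least $2048/16=128$. Hence $C(g)$ is transitive on $Y$, and $n(8D)=5$.

\section{The odd primes}\label{sec:odd}
We keep the notation $u$, $H$, $C$. This section also settles the five classes $-6D$, $-6F$, $-10E$, $-12K$ and $-18B$, for which $|H(g)|$ is not a prime power.

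\subsection{Class $3A$}
The group $6.\mathrm{Suz}$ has two non-zero orbits on $H\cong\Lambda/(1-u)\Lambda$, of sizes $65520$ and $465920$, with stabilizers $3\times U_5(2)$ and $3^6{:}M_{11}$; see~\cite{Wil}. Its $12$-dimensional character restricts to $M_{11}$ as the character of the transitive action on $12$ points. Its restriction to $U_5(2)$ is the sum of the trivial character and a Weil character of degree $11$. The latter has the value $(1-(-2)^d)/3$ on a unipotent element with $d$ Jordan blocks. These characters give the Frame shapes of the products $uv$, as follows.

The unipotent classes of $U_5(2)$ with Jordan types $(1^5)$, $(2,1^3)$, $(2^2,1)$, $(3,1^2)$, $(3,2)$, $(4,1)$, $(5)$ contribute to $3A$, $-6A$, $6A$, $12A$, $12B$, $12C$, $24B$, respectively. The classes of $M_{11}$ of orders $1,2,4,8,8$ contribute to $3A$, $6A$, $12C$, $24D$, $24D$. In each of the two groups, the class of order $5$ contributes to $15B$, and the two classes of order $11$ contribute to $33A$. This gives the ten corresponding entries of Table~\ref{table:main}.

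\subsection{Classes $3C$ and $5C$}\label{subsec:3C}
Let $u\in3C$. By Table~\ref{table:main}, elements of order $5$ act non-trivially on $H\cong\FF_3^4$. So the complement $\Symp_4(3)$ maps isomorphically onto $\Symp(H)$. Every $3'$-element $v$ is conjugate into $\{\pm1\}\times\Symp_4(3)$, and it then commutes with the subgroup $G:=\Symp(H^v)$. This subgroup is transitive on $H^v\setminus\{0\}$. Hence $n(3C)=n(6F)=n(12D)=2$. Three classes $g=uv$ remain.

\emph{Class $-6D$.} Here $C(g)=\angs{g}\times\Symp_4(3)$. It acts on $H(g)_2\cong\FF_2^6$ through $U_4(2)$, with orbits of sizes $1,27,36$. The permutation characters on the last two orbits are $1+6+20$ and $1+15_b+20$. The one on the $40$ lines of $H(g)_3$ is $1+15_a+24$. So the stabilizer of any element of $H(g)_2$ is transitive on these lines, and it contains $-1$. Hence $n(-6D)=3\cdot2=6$.

\emph{Class $-6F$.} The subgroup $Q_8$ of $G\cong\SL_2(3)$ acts trivially on $H(g)_2\cong\FF_2^2$ and transitively on $H(g)_3\setminus\{0\}$. Hence $n(-6F)=2\,n_2(-6F)=4$.

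\emph{Class $-12K$.} Since $|C(g)|=576$, we have $C(g)=\angs{g}\times\{\pm1\}\times G$ with $G\cong\SL_2(3)$. The group $H(g)_2=H(4B)^u$ has order $16$. It is not $H(4B)[2]$, because an automorphism of order $3$ that is trivial on the $2$-torsion is trivial. So $H(g)_2\cong(\ZZ/4)^2$. By the end of Section~\ref{subsec:8C}, an element $s\in G$ of order $3$ fixes only $0$ in it.

Let $j\in G$ have order $4$. Then $|H(uj)_3|=9$, so $uj$ lies in $12D$ or $-12K$. It lies in $12D$, because $j$ centralizes a subgroup $3^{1+2}$ of $3^{1+4}$ and $27\nmid576$. So $T^{uj}$ has dimension $2$ and an odd number of components. Therefore $j$ fixes at most $4$ points of $H(g)_2$.

It follows that $Q_8$ acts on $H(g)_2$ through $Q_8/Z(Q_8)$. Together with $-1$, it generates the kernel $2^3$ of $\SL_2(\ZZ/4)\to\SL_2(2)$. So $C(g)$ has three orbits on $H(g)_2$. The stabilizer of a non-zero element of $H(g)_3$ acts on $H(g)_2$ as $\angs{-s}$, with orbits of sizes $1,3,6,6$. Hence $n(-12K)=3+4=7$.

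Now let $u\in5C$. Elements of order $3$ act non-trivially on $H\cong\FF_5^2$, so the complement $\SL_2(5)$ acts naturally, and $n(5C)=2$. For $g\in-10E$, we have $C(g)=\angs{g}\times\SL_2(5)$. By Section~\ref{subsec:2A}, this group has three orbits on $H(g)_2$, necessarily of sizes $1,5,10$. The stabilizers in $\SL_2(5)$ have orders $120$, $24$ and $12$, and the last two act freely on $H(g)_5\setminus\{0\}$. Hence $n(-10E)=2+2+3=7$.

\subsection{Class $9A$}\label{subsec:9A}
The non-zero elements of $H$ have type $A_1^3$, $\tA_2^{12}$, $\tA_8^3$ or $A_1^9$. Let $H_0$ be the kernel of $H\to H(u^3)$. Its order is $\det(1-u\,|\,V^{u^3})=27$. It contains all elements of the first two types, since for these $\gamma^3$ fixes a lattice point. (For $\tA_2^{12}$, the components are permuted with cycle type $1^33^3$.)

\emph{Type $A_1^3$.} The diagrams $A_1^3$ form one orbit under $\dotinf$, with stabilizer $U_6(2).S_3$. The elements inducing a given $3$-cycle form a coset of $U_6(2)$ in $\mathrm{PGU}_6(2)$, say that of determinant $\omega\in\FF_4$. Let $J\in\mathrm{GU}_3(2)$ satisfy $J^3=\omega$. The classes of order $9$ in this coset are represented by
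\[
J\oplus\mathrm{diag}(1,1,1),\qquad J\oplus\mathrm{diag}(1,\omega,\bar\omega),\qquad \bar J\oplus\mathrm{diag}(1,1,\bar\omega),
\]
with centralizers of orders $1944$, $243$ and $162$. The complement of the plane of the triangle is the Weil representation of degree $22$, with character $B\mapsto\frac13\sum_{k=0}^2(-2)^{\dim\ker(B-\omega^k)}$. So the traces on $V$ are $-3$, $-3$ and $0$, and only the first two classes lie in $9A$. They give orbits of sizes $2$ and $16$.

The first stabilizer $\Sigma$ has a Sylow subgroup $Q\cong Q_8$, and $C=\{\pm1\}\times\Sigma$. Let $z$ be the involution of $Q$. If $j\in Q$ has order $4$, then $H^j\neq0$, so $uj\in-36A$. Hence $uz\in-18A$ and $-uz\in18A$. Therefore $H=H^{-z}\oplus H^z$, with summands of orders $81$ and $9$, and $Q$ acts trivially on $H^z$.

\emph{Type $\tA_8^3$.} The unit words form three orbits, represented by $(1,1,4)$, $(4,4,7)$ and $(7,7,1)$. In each case $S$ is generated by a transposition $\sigma$. This gives three orbits of size $3888/54=72$ in $H$.

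By Lemma~\ref{lem:type}(2), we have $u\sigma\in18A$. The centralizer of $\sigma$ in $\GGG\rtimes S$ has order $18$. So $H^{-z}=H(18A)$ contains three orbits of size $432/18=24$, whose elements have order $9$. Thus $H^{-z}\cong(\ZZ/9)^2$. Its other eight non-zero elements form $3H\setminus\{0\}$, on which $Q$ is transitive. We obtain $n(18A)=5$. We also see that $H_0$ is the union of four $C$-orbits, of sizes $1,2,16,8$, and that $|H_0\cap H^z|=3$.

\emph{Type $A_1^9$.} The remaining $729-27-216=486$ elements have this type, and none of them lies in $H^{-z}$. By Lemma~\ref{lem:small}(1), their stabilizers are $\angs{u}\times K$ with $K$ a $2$-group. If $K\ne1$, then $K$ contains a conjugate of $z$, so $x$ is conjugate to one of the six elements of $H^z\setminus H_0$.

These six elements form one orbit under $C(uz)$, since this group contains $-1$ and has order divisible by $27$. For them $K=Q$. So we get one $C$-orbit of size $3888/72=54$. The other $432$ elements have $K=1$ and form one orbit.

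Hence $n(9A)=4+3+2=9$ and $n(-18A)=3$. For $g\in-36A$, we have $C(g)=\{\pm1\}\times\angs{g}$, so $n(-36A)=5$.

\begin{remark}
By~\cite[Theorem 1.2]{Shi}, the class of an involution of $\dotinf$ is determined by its invariant and coinvariant lattices in $L$. This fails for higher orders. The three classes of type $\tA_8^3$ above are those of $\gamma$, $\gamma^4$ and $\gamma^7$, which have the same lattices.
\end{remark}

\subsection{Class $9B$}
We put $M:=\Lambda^{u^3}\cong E_6^\vee(3)$, and let $M_u$ be the orthogonal complement of $M^u$ in $M$. It has rank $4$, so $[M_u:(1-u)M_u]=9$. The kernel of $H\to H(u^3)$ is $M_u/(1-u)M$. Since $M$ is indecomposable, we have $(1-u)M\neq(1-u)M_u$. So this kernel has order at most $3$.

Let $g=uv\in-18B$, and choose $x\in H(g)_3\cong H$ outside the kernel. Then $\gamma^6$ fixes no lattice point. The Frame shape excludes $\tA_2^{12}$, so $x$ has type $A_1^9$, $A_1^{18}$ or $A_2^9$. By Lemma~\ref{lem:small}(1), the order of its stabilizer in $C(g)$ is not divisible by $27$.

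The group $C(g)/\angs{g}$ has order $6$ and is generated by $-1$ and an element $s$ of order $3$. We have just shown that $s$ acts non-trivially on $H(g)_3$. It does so on $H(g)_2$ as well, because $n_2(g)=2$. The elements $1$, $-1$, $s^{\pm1}$, $-s^{\pm1}$ thus have $36$, $4$, $3$, $1$ fixed points, and
\[
n(-18B)=(36+4+2\cdot3+2\cdot1)/6=8.
\]
Since $|C|=972$ and $v$ acts trivially on $H$, the image of $C$ in $\SL_2(3)$ has order not divisible by $4$. So it is $\angs{-s}$, and $n(9B)=3$.

\subsection{Class $5A$}
Let $z\in2.J_2$ be an involution with $uz\in-10A$. Its centralizer in $2.J_2$ is the perfect group $2.(2^{1+4}_-{:}\mathfrak{A}_5)$, which contains $-1$. So this centralizer acts on $H^z\cong\FF_5^2$ as $\SL_2(5)$, and $n(-10A)=2$. The stabilizer in it of a non-zero $x\in H^z$ is $2^{1+4}_-{:}5$.

This is the full stabilizer of $x$ in $2.J_2$. Indeed, the latter embeds in $J_2$ as a proper subgroup, and the only maximal subgroups of $J_2$ of order divisible by $160$ are the involution centralizers $2^{1+4}_-{:}\mathfrak{A}_5$. So the orbit of $x$ has size $7560$. The $5'$-classes of $2^{1+4}_-{:}5$ are $1$, $z$, one class of other involutions, and two classes of order $4$. They contribute to $5A$, $-10A$, $10A$ and $20A$ (twice).

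Next, let $x$ have type $\tA_4^6$. Then $\Sigma_x=5^3{:}S$ with $|S|\ge240/40=6$. The normalizer of a Sylow $5$-subgroup of $J_2$ is $5^2{:}D_{12}$, so $S$ embeds in $D_{12}$. By Table~\ref{table:main}, it has no element of order $6$. Hence $S\cong S_3$, and the orbit has size $8064$. It contributes to $5A$, $10A$ and $15C$.

Since $1+7560+8064=5^6$, there are no other orbits. Thus $n(5A)=n(10A)=n(20A)=3$ and $n(15C)=2$.

\subsection{Classes $7A$ and $13A$}
Let $u\in7A$. By Table~\ref{table:main}, a non-trivial element of $2.\mathfrak{A}_7$ that fixes a non-zero point of $H$ has order $3$ or $7$. The elements of order $3$ over $3$-cycles have no eigenvalue $1$ in the $4$-dimensional representations. The other $280$ elements of order $3$ give the class $21B$ and fix $49$ points.

Let $j$ be one of the $720$ elements of order $7$. The non-cyclic group $\angs{u,j}$ cannot act freely on $V\setminus\{0\}$, so it contains an element of Frame shape $1^37^3$. Lemma~\ref{lem:H}(3) gives $|H^j|=7$. Hence
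\[
n(7A)=1+(2400+280\cdot48+720\cdot6)/5040=5.
\]
For $g\in21B$, the group $C(g)/\angs{g}$ has order $6$ and is generated by $-1$ and an element over a $3$-cycle. It acts freely on $H(g)\setminus\{0\}$, so $n(21B)=1+48/6=9$.

Finally, let $u\in13A$. By Table~\ref{table:main}, the group $\SL_2(3)$ acts freely on $H\setminus\{0\}$. So $n(13A)=1+168/24=8$.

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
If $H(g)=0$, then $n(g)=1$. The other $70$ classes were treated in Sections~\ref{sec:two} and~\ref{sec:odd}. The values of $n(g)$ in the two halves of Table~\ref{table:main} add up to $120$ and $157$, and $97+120+157=374$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
Let $\varphi\in\mathrm{O}^+(L)$ have finite order. Its fixed locus in the positive cone is non-empty. This locus lies in the mirror of a $(-2)$-vector $r$ if and only if $r$ belongs to the coinvariant lattice. The mirrors are locally finite, so there is no such $r$ if and only if $\varphi$ fixes an interior point of a chamber. By averaging, this holds if and only if $\varphi$ stabilizes a chamber, that is, $\varphi$ is conjugate into $\dotinf$. Since $\dotinf$ is a retract of $\mathrm{O}^+(L)$, distinct classes of $\dotinf$ remain distinct in $\mathrm{O}^+(L)$.
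\end{proof}

\end{document}
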